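\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The sharp threshold for periodic orbits under state-dependent
delayed perturbations of the van der Pol equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large a state-dependent delayed perturbation of the van der
Pol equation can be before periodic solutions may cease to exist. The
perturbation is only assumed to be continuous and bounded, and the delay is
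any continuous function of the state. For every damping parameter $\mu>0$
we characterize the threshold exactly: it is the size at which one of two
explicit planar vector fields loses its closed orbits. Below it every such
perturbation has a periodic solution, and above it some smooth perturbation
without delay has none. The threshold lies between
$\frac14\min\{\mu,1/\mu\}$ and $\min\{\mu,1/\mu\}$. It is asymptotic to
$2\mu/(3\sqrt3)$ as $\mu\to0$ and to $2/(3\mu)$ as $\mu\to\infty$. We also
find both asymptotic constants when the Lipschitz constant of the
perturbation is prescribed. No computer is used in the proofs.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines the range of $\ep$ in which the state-dependent delay
differential equation (SDDE)
\begin{equation}\label{sdde}
\dot z(t)=f(z(t))+\ep P\Big(z\big(t-r(z(t))\big)\Big),\qquad \|P\|\le1,
\end{equation}
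has a periodic solution for every choice of the perturbation $P$ and the
delay $r$. Here $\|\cdot\|$ is the supremum of the Euclidean norm, $r$ may
take either sign, and \emph{periodic} always means nonconstant and
periodic. Our main example is the van der Pol field
\begin{equation}\label{vdp}
f(x,y)=\big(y,\ \mu(1-x^2)y-x\big),\qquad z=(x,y),\quad\mu>0.
\end{equation}

Yang, Gimeno and de la Llave \cite{YGL} showed by the parameterization
method that a nondegenerate periodic orbit of an ordinary differential
equation (ODE) survives in \eqref{sdde} when $P$ and $r$ are smooth and
$\ep$ is small. Gimeno, Lessard, Mireles James and Yang \cite{GLMY} made
this quantitative by verifying six polynomial inequalities with validated
numerics. They treat \eqref{vdp} for $\mu=0.1,0.2,\dots,1$. Assuming
$\|P\|,\|DP\|,\|r\|,\|Dr\|\le1$ near the orbit, they obtain a periodic
solution for $\ep$ up to a bound that falls from $2.05\cdot10^{-3}$ at
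$\mu=0.1$ to $9.80\cdot10^{-9}$ at $\mu=1$ \cite[Theorem~4.2]{GLMY}. They
also allow larger norms of $DP$, $r$ and $Dr$, with $\ep<10^{-6}$
\cite[Theorem~4.3]{GLMY}. Later, Gierzkiewicz and Szczelina \cite{GS} used
covering relations to continue periodic orbits of ODEs to perturbations
with a constant delay, and van den Berg, Breden, Cadiot, Church and Lessard
\cite{BBCCL} validated periodic solutions of individual SDDEs outside the
perturbative regime. We know of no earlier work that identifies the optimal
range of $\ep$ for a class of perturbations of \eqref{vdp}.

We allow every $\mu>0$ and make no assumption on $DP$, $Dr$ or the size of
$r$. Theorem~\ref{thm:explicit} gives a periodic solution whenever
\begin{equation}\label{ep0}
0\le\ep\le\ep_0(\mu):=\min\left\{\frac{3\mu}{10+2\mu^2},\
\frac{2\sqrt{1+2/\mu}}{3\mu+9}\right\}.
\end{equation}
At $\mu=1$, for example, this replaces $9.80\cdot10^{-9}$ by $1/4$.
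Theorem~\ref{thm:threshold} characterizes the optimal threshold in terms of
two planar ODEs, and shows that it is the same whether or not delays are
allowed. Theorem~\ref{thm:asymp} gives its asymptotics at both ends of the
parameter range. That theorem also covers the class
$\|P\|,\|DP\|,\|r\|,\|Dr\|\le1$, for which the threshold is asymptotic to
$\mu/2$ as $\mu\to0$ and to $2/(3\mu)$ as $\mu\to\infty$.

The proofs treat the delayed term as an unknown bounded control and recover
it from Schauder's theorem. Fixed point theorems based on compactness have
a long history in delay equations, see for instance \cite{Nus}, and it is
noted in \cite{GLMY} that contraction is needed only for uniqueness. What
makes the argument sharp here is that we apply it on a whole annulus
bounded by closed orbits of the two \emph{extremal vector fields}. Such
fields are known to describe the boundaries of invariant sets of planar
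systems with bounded noise or control \cite{HY,MRL}. For the explicit
bounds we use closed curves transversal to the van der Pol flow. Curves of
this kind were constructed in \cite{GiGr,GrSc}; we need in addition a
quantitative margin of transversality.

\begin{remark}[Regularity]
For continuous $P$ and $r$ our solutions are $C^1$. If $P$ and $r$ are
$C^k$, then \eqref{sdde} shows inductively that they are $C^{k+1}$.
\end{remark}

\begin{remark}[Scope of the results]
The contraction argument of \cite{GLMY} also gives local uniqueness and
numerical bounds on the change of the orbit and its frequency. We prove no
uniqueness, and we locate the solution only by an enclosing annulus and an
$O(\ep)$ estimate. We do not have the threshold in closed form, and we do
not decide what happens exactly at it.
\end{remark}

Section~\ref{sec:form} defines the thresholds and two inequalities that
take the place of the six in \cite{GLMY}. Section~\ref{sec:method} proves
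that these inequalities determine the threshold for a class of second order
equations. Section~\ref{sec:vdp} states and proves the results for
\eqref{vdp}, with one estimate deferred to Appendix~\ref{app:grad}.
Section~\ref{sec:concl} lists remaining questions.

\section{Formulation of the Problem and the Barrier Inequalities}
\label{sec:form}

Let $f$ be a smooth vector field on $\R^d$ with a periodic orbit $\Gamma$.
We denote by $\ep_\infty$ the supremum of those $\ep\ge0$ for which
\eqref{sdde} has a periodic solution for all continuous
$P\colon\R^d\to\R^d$ and $r\colon\R^d\to\R$ with $\|P\|\le1$. For
$0<L<\infty$ we define $\ep_L$ in the same way, admitting only those $P$
with Lipschitz constant at most $L$. Thus $\ep_\infty\le\ep_L$. Since $P$
can be multiplied by any number in $[0,1]$, the values of $\ep$ in each
definition form an interval. One equation without periodic solutions
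therefore gives an upper bound for the threshold.

Most of our existence results hold for the more general equation
\begin{equation}\label{fde}
\dot z(t)=f(z(t))+\ep\cP(z_t),\qquad z_t(s)=z(t+s),\quad s\in\R.
\end{equation}
The functional $\cP$ is defined on bounded continuous functions
$\R\to\R^d$. We call it \emph{admissible} if $|\cP|\le1$ and
$\cP(\varphi_j)\to\cP(\varphi)$ whenever a uniformly bounded sequence
$\varphi_j$ converges to $\varphi$ locally uniformly. Equation \eqref{sdde}
corresponds to the admissible functional
$\cP(\varphi)=P(\varphi(-r(\varphi(0))))$. Multiple, distributed and
advanced arguments are included as well.

The exact threshold is obtained for smooth planar fields
$f(x,y)=(y,G(x,y))$ with the following properties.
\begin{itemize}
\item[(H1)] $xG(x,0)<0$ for $x\ne0$. In particular, the origin is the only
equilibrium.
\item[(H2)] The periodic orbit $\Gamma$ attracts every nonzero solution of
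$\dot z=f(z)$.
\item[(H3)] For every $\ep>0$, each connected component of $\{|f|\le\ep\}$
is unbounded or contains the origin.
\end{itemize}

\subsection{Barriers and extremal vector fields}

Put $\Omega_\ep=\{z\in\R^2:|f(z)|>\ep\}$. Let $C\subset\Omega_\ep$ be a
piecewise smooth Jordan curve with outward unit normal $n$. We call $C$ an
\emph{inner} or an \emph{outer barrier at level $\ep$} if, respectively,
\begin{equation}\label{barrier}
f\cdot n\ge\ep\quad\text{on }C,\qquad\text{or}\qquad
f\cdot n\le-\ep\quad\text{on }C.
\end{equation}
At a corner, both one-sided normals are taken into account. Define
\[
\beta^-=\sup_C\,\min_C\,(f\cdot n),\qquad
\beta^+=\sup_C\,\min_C\,(-f\cdot n),
\]
where $C$ ranges over all piecewise smooth Jordan curves. The choice
$C=\Gamma$ shows that $\beta^\pm\ge0$.

Let $\Rot_\alpha$ be the counterclockwise rotation by $\alpha$. The
\emph{extremal vector fields} on $\Omega_\ep$ are
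\begin{equation}\label{extremal}
f_\ep^\pm=\cos\alpha\,\Rot_{\pm\alpha}f,\qquad
\alpha=\arcsin\frac{\ep}{|f|}\in[0,\pi/2).
\end{equation}
Their values are the points at which the two tangents from $0$ touch the
disc of radius $\ep$ about $f(z)$. They are smooth, and
$|f^\pm_\ep-f|=\ep$ and $f^\pm_\ep\cdot f>0$. We set
\[
e^\pm=\sup\{\ep\ge0:\ f_\ep^\pm\text{ has a closed orbit in }\Omega_\ep\}.
\]

\section{From Barriers to Periodic Orbits}\label{sec:method}

We state the general criterion first and then prove it in three steps.

\begin{theorem}\label{thm:general}
Assume \textup{(H1)--(H3)} and let $\ep>0$.
\begin{itemize}
\item[(a)] If there are an inner and an outer barrier at level $\ep$, then
for every admissible $\cP$ equation \eqref{fde} has a periodic solution in
the closed annulus between them.
\item[(b)] If $\ep>\min\{e^-,e^+\}$, there is a smooth $P$ with $\|P\|\le1$
such that $\dot z=f(z)+\ep P(z)$ has no periodic solution.
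\item[(c)] $\ep_\infty=\min\{\beta^-,\beta^+\}=\min\{e^-,e^+\}$.
\end{itemize}
\end{theorem}

\subsection{The fixed point problem}

This step works in any dimension. Consider the control system
\begin{equation}\label{control}
\dot z=f(z)+u(t),\qquad z(0)=\xi,\qquad
u\in\cU=\{u\in C([0,T_1],\R^d):\|u\|\le\ep\}.
\end{equation}
Let $K$ be a nonempty compact convex subset of a hyperplane $\Sigma$. We
make the following assumption.
\begin{itemize}
\item[(R)] For $(\xi,u)\in K\times\cU$ the solution exists on $[0,T_1]$ and
stays in a fixed compact set. There is a continuous function
$T\colon K\times\cU\to[T_0,T_1]$, with $T_0>0$, such that
$\xi':=z(T)\in\Sigma$.
\end{itemize}
We close each trajectory into a loop by setting
\[
\gamma(t)=z(t)-\frac tT(\xi'-\xi),\qquad0\le t\le T,
\]
and extending $\gamma$ to $\R$ with period $T$.

\begin{lemma}\label{lem:schauder}
Assume \textup{(R)} and let $\cP$ be admissible. Let
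$\Psi\colon K\times\Sigma\to\Sigma$ be continuous, with
$\Psi(\xi,\xi')\in K$ for all $(\xi,u)\in K\times\cU$. Then some
$(\xi,u)\in K\times\cU$ satisfies
\begin{equation}\label{fixed}
\xi=\Psi(\xi,\xi'),\qquad u(t)=\ep\cP(\gamma_t)\quad(0\le t\le T_1).
\end{equation}
If $\xi'=\xi$ for this pair, then $\gamma$ solves \eqref{fde} on $\R$.
\end{lemma}

\begin{proof}
By (R), the loops $\gamma$ lie in the set $\mathcal K$ of functions
$\R\to\R^d$ whose supremum norm and Lipschitz constant are at most some
fixed number. With locally uniform convergence, $\mathcal K$ is a compact
metrizable space, invariant under translations. The function
$(t,\varphi)\mapsto\cP(\varphi_t)$ is continuous on
$[0,T_1]\times\mathcal K$, hence uniformly continuous. Therefore
$\varphi\mapsto(t\mapsto\ep\cP(\varphi_t))$ is a continuous map from
$\mathcal K$ to $\cU$, and its image is compact.

By Gronwall's inequality and the continuity of $T$, both $\xi'$ and
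$\gamma\in\mathcal K$ depend continuously on $(\xi,u)$. So the right hand
sides of \eqref{fixed} define a continuous map of the closed convex set
$K\times\cU$ into a compact subset of itself. It has a fixed point by
Schauder's theorem.

If $\xi'=\xi$, then $\gamma=z$ on $[0,T]$, so $\gamma$ solves \eqref{fde}
there. The function $f(\gamma(t))+\ep\cP(\gamma_t)$ is continuous and has
period $T$. Hence $\gamma$ is a $C^1$ solution on $\R$.
\end{proof}

The lemma gives the following $C^0$ form of the local existence result of
\cite{YGL}.

\begin{corollary}\label{cor:local}
Suppose that $1$ is a simple Floquet multiplier of $\Gamma\subset\R^d$. For
all small $\ep$ and every admissible $\cP$, equation \eqref{fde} has a
periodic solution whose orbit and period are within $O(\ep)$ of those of
$\Gamma$. The smallness condition and the constants do not depend on $\cP$.
\end{corollary}

\begin{proof}
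Place the origin on $\Gamma$, let $\Sigma$ be transversal to $\Gamma$
there, and let $M$ be the derivative of the Poincar\'e map. Then $I-M$ is
invertible. For small $\xi$ and $\ep$, the solution of \eqref{control}
crosses $\Sigma$ transversally at a unique time $T$ near the period
$T_\Gamma$. This gives (R), with $T=T_\Gamma+O(|\xi|+\ep)$ and
$\xi'=M\xi+O(|\xi|^2+\ep)$. The map $\Psi=\xi+(I-M)^{-1}(\xi'-\xi)$ thus
satisfies $|\Psi|\le c(|\xi|^2+\ep)$ for some $c$. If $4c^2\ep\le1$,
Lemma~\ref{lem:schauder} applies to the ball $K$ of radius $2c\ep$, and
$\xi=\Psi(\xi,\xi')$ forces $\xi'=\xi$. Gronwall's inequality bounds the
distance to $\Gamma$.
\end{proof}

\subsection{The annulus between two barriers}

For the rest of this section we assume (H1)--(H3) and $\ep>0$. We write
$S=\{(x,0):x>0\}$.

\begin{lemma}\label{lem:annulus}
Let $C^-$ and $C^+$ be an inner and an outer barrier at level $\ep$. Then
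$C^-$ surrounds the origin, $\Gamma$ surrounds $C^-$, and $C^+$ surrounds
$\Gamma$. The closed annulus $A$ between $C^-$ and $C^+$ lies in
$\Omega_\ep$ and is forward invariant for \eqref{control}.
\end{lemma}

\begin{proof}
The flow of $f$ crosses each barrier in one direction only. Hence the
barrier is disjoint from $\Gamma$, and the closed disc that it bounds is
forward or backward invariant. This disc contains an equilibrium, so
$C^\pm$ surround the origin, as does $\Gamma$. A forward orbit starting on
$C^-$ stays outside $C^-$, one starting on $C^+$ stays inside $C^+$, and
both tend to $\Gamma$. This gives the nesting.

A component of $\{|f|\le\ep\}$ that meets $A$ lies in $A$, because
$\partial A\subset\Omega_\ep$. By (H3) there is no such component.

If $\|u\|<\ep$, then by \eqref{barrier} the vector $f+u$ points strictly
into $A$ along $\partial A$, so solutions stay in $A$. For $\|u\|=\ep$,
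replace $u$ by $\lambda u$ and let $\lambda\uparrow1$.
\end{proof}

\begin{lemma}\label{lem:extremal}
A closed orbit of $f^-_\ep$ is an inner barrier at level $\ep$, and a
closed orbit of $f^+_\ep$ is an outer one. Each meets $S$ exactly once.
\end{lemma}

\begin{proof}
Since $f\cdot f^\pm_\ep>0$, the field $f$ has index one along the orbit,
which therefore surrounds the origin. On $S\cap\Omega_\ep$ we have
$f=(0,G)$ with $G<-\ep$, so every intersection with $S$ is a transversal
downward crossing. The winding number of the orbit about the origin is
$\pm1$. Hence there is exactly one crossing and the orbit runs clockwise.
If $\tau$ is its unit tangent, then $n=\Rot_{\pi/2}\tau$ and
$f=|f|\Rot_{\mp\alpha}\tau$. Thus $f\cdot n=\mp|f|\sin\alpha=\mp\ep$.
\end{proof}

\begin{lemma}\label{lem:return}
Let $A\subset\Omega_\ep$ be compact. There are $0<T_0<T_1$ such that every
solution of \eqref{control} that starts on $S$ and stays in $A$ returns to
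$S$. The first return is transversal and occurs at a time in $(T_0,T_1)$.
\end{lemma}

\begin{proof}
On $A\cap\{y=0\}$ we have $\sgn(x)G=-|f|<-\ep$. By compactness there is
$\eta>0$ such that, for every control,
\begin{equation}\label{strip}
x\ne0\quad\text{and}\quad\sgn(x)\,\dot y\le-\eta
\qquad\text{in }A\cap\{|y|\le\eta\}.
\end{equation}

Next we bound the length of a stay in $A\cap\{y\ge\eta\}$. Let $\chi(x)$ be
smooth, compactly supported, and equal to $1$ on the projection of $A$ to
the $x$-axis. The solutions of
\[
\frac{dx}{dy}=-\chi(x)\frac{G(x,y)}{y}
\]
exist for all $y>0$. Let $W(x,y)$ be the value at height $\eta$ of the
solution through $(x,y)$. Then $W$ is smooth, $W_x>0$, and
$W_y=W_x\chi G/y$. On $A\cap\{y\ge\eta\}$ this gives $\nabla W=(W_x/y)f$,
and therefore
\[
\frac{d}{dt}W(z(t))\ge\frac{W_x}{y}\,|f|\,(|f|-\ep)\ge c>0.
\]
As $W$ is bounded on this compact set, the length of each stay is bounded
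independently of $u$. The same construction applies in $A\cap\{y\le-\eta\}$,
where $W$ decreases.

By \eqref{strip}, a solution starting on $S$ reaches $y=-\eta$ within time
$1$. It leaves $\{y\le-\eta\}$ after a bounded time, and by \eqref{strip}
it can do so only where $x<0$. It then rises to $y=\eta$ within time $2$,
leaves $\{y\ge\eta\}$ after a bounded time at a point with $x>0$, and
descends transversally to $S$ within time $1$. This gives $T_1$. Since the
speed is bounded and the solution reaches $y=-\eta$ before returning, we
also obtain $T_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

(a) Let $A$ be the annulus of Lemma~\ref{lem:annulus}. The fields
$f^\pm_\ep$ are smooth and nonzero near $A$. Their trajectories solve
\eqref{control}, so they leave $A$ forward invariant. By the
Poincar\'e--Bendixson theorem each has a closed orbit in $A$.

By Lemmas~\ref{lem:extremal} and~\ref{lem:annulus}, these two orbits bound
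an annulus $A'\subset A$ that is forward invariant for \eqref{control}, and
$K=A'\cap S$ is a compact segment. Let $T(\xi,u)$ be the first return time
of Lemma~\ref{lem:return}. It is continuous, because the return is
transversal and the solution has positive distance from $K$ on every
compact subinterval of $[T_0,T)$. Thus (R) holds and $\xi'\in K$.
Lemma~\ref{lem:schauder} with $\Psi(\xi,\xi')=\xi'$ gives a solution of
\eqref{fde} in $A'$ with period $T$. It is nonconstant since it crosses $S$
transversally.

(b) Fix a sign for which $\ep>e^\pm$ and choose
$e^\pm<\delta<\delta'<\ep$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to
$0$ on $(-\infty,\delta']$ and to $1$ on $[\ep,\infty)$. Define the smooth
field $g=\chi(|f|)f^\pm_\delta$ on $\Omega_\delta$, and $g=0$ elsewhere.

Where $|f|\ge\ep$ we have $|g-f|=\delta$. Where $|f|<\ep$, the vector $g$
is zero or a convex combination of $0$ and $f^\pm_\delta$, and both of
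these lie within $\ep$ of $f$. So $P=(g-f)/\ep$ satisfies $\|P\|\le1$. A
periodic solution of $\dot z=g(z)$ avoids the zeros of $g$, and would
therefore trace a closed orbit of $f^\pm_\delta$. None exists, since
$\delta>e^\pm$.

(c) Lemma~\ref{lem:extremal} gives $e^\pm\le\beta^\pm$. If
$0<\ep<\min\{\beta^-,\beta^+\}$, there are curves satisfying the
inequalities \eqref{barrier} strictly, and such curves lie in $\Omega_\ep$.
By (a) and (b),
\[
\min\{e^-,e^+\}\le\min\{\beta^-,\beta^+\}\le\ep_\infty\le\min\{e^-,e^+\}.
\]
This completes the proof. \qed

\section{The Van der Pol Example}\label{sec:vdp}

Let $f$ now be the field \eqref{vdp}. Hypothesis (H1) is clear. Hypothesis
(H2) is the classical theorem that, for each $\mu>0$, the van der Pol
equation has exactly one closed orbit, which is hyperbolic and attracts
every nonzero solution; see \cite{Perko,ZDHD}.

To check (H3), fix $x$. Then $|f|^2$ is a strictly convex quadratic in $y$.
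Its minimum is attained at a point $y_*(x)$ that depends continuously on
$x$, and equals
\[
\nu(x)=\frac{x^2}{1+\mu^2(1-x^2)^2}.
\]
Since $1/\nu=(1+\mu^2)x^{-2}-2\mu^2+\mu^2x^2$, the function $\nu$ first
increases and then decreases as $|x|$ grows. From any point we can
therefore move vertically to the graph of $y_*$, and then along this graph
to the origin or to infinity, without increasing $|f|$. This proves (H3).

\subsection{Results}

We prove three theorems. The first gives an explicit range of existence,
the second identifies the optimal range, and the third evaluates it in the
nearly harmonic and the relaxation regimes.

\begin{theorem}\label{thm:explicit}
Let $\mu>0$ and $0\le\ep\le\ep_0(\mu)$, with $\ep_0$ as in \eqref{ep0}.
Then \eqref{fde} has a periodic solution for every admissible $\cP$. In
particular, \eqref{sdde} has a periodic solution for all continuous $P$ and
$r$ with $\|P\|\le1$.
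\end{theorem}

\begin{theorem}\label{thm:threshold}
For every $\mu>0$,
\[
\ep_\infty(\mu)=\min\{e^-,e^+\}=\min\{\beta^-,\beta^+\}.
\]
If $0\le\ep<\ep_\infty(\mu)$, then \eqref{fde} has a periodic solution for
every admissible $\cP$. If $\ep>\ep_\infty(\mu)$, then \eqref{sdde} has
none for $r=0$ and some smooth $P$ with $\|P\|\le1$. Moreover, for
$0<L\le\infty$,
\begin{equation}\label{twosided}
\frac14\min\Big\{\mu,\frac1\mu\Big\}\le\ep_0(\mu)\le\ep_\infty(\mu)
\le\ep_L(\mu)\le
\min\left\{\frac{\mu}{\min\{L,3/2\}},\ \frac{\sqrt3}{2\mu}\right\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:asymp}
Fix $0<L\le\infty$ and put
$\kappa_L=\max\big\{\frac1{2L},\frac2{3\sqrt3}\big\}$. Then
\[
\ep_L(\mu)=\kappa_L\,\mu+o(\mu)\quad(\mu\to0),\qquad
\ep_L(\mu)=\frac{2}{3\mu}+O(\mu^{-2})\quad(\mu\to\infty).
\]
\end{theorem}

Table~\ref{tab} compares the explicit bounds with those of \cite{GLMY}.

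\begin{table}[ht]
\centering
\begin{tabular}{c||c|c|c}
$\mu$ & bound in \cite[Theorem 4.2]{GLMY} & $\ep_0(\mu)$ &
upper bound for $\ep_\infty(\mu)$\\ \hline\hline
0.1 & $2.05\cdot10^{-3}$ & 0.0299 & 0.0667\\
0.2 & $1.85\cdot10^{-3}$ & 0.0595 & 0.1334\\
0.3 & $1.19\cdot10^{-3}$ & 0.0884 & 0.2000\\
0.4 & $6.43\cdot10^{-4}$ & 0.1162 & 0.2667\\
0.5 & $3.10\cdot10^{-4}$ & 0.1428 & 0.3334\\
0.6 & $1.40\cdot10^{-4}$ & 0.1679 & 0.4000\\
0.7 & $5.83\cdot10^{-5}$ & 0.1912 & 0.4667\\
0.8 & $7.00\cdot10^{-6}$ & 0.2127 & 0.5334\\
0.9 & $2.37\cdot10^{-7}$ & 0.2323 & 0.6000\\
1.0 & $9.80\cdot10^{-9}$ & 0.2500 & 0.6667
\end{tabular}
\caption{Admissible sizes of the perturbation. The third column is rounded
down and the fourth is rounded up.}\label{tab}
\end{table}

\begin{remark}
Every counterexample in the proofs has $r=0$ and $P\in C^1$. So the bounds
and asymptotics for $\ep_1$ also hold for the class
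$\|P\|,\|DP\|,\|r\|,\|Dr\|\le1$, with norms taken over the plane. For this
class $\ep_0(\mu)$ is within a factor of $4$ of the optimum for every
$\mu$, and it is asymptotically optimal as $\mu\to\infty$.
\end{remark}

\begin{remark}
When Theorem~\ref{thm:general}(a) is applied to \eqref{sdde}, the bound
$|P|\le1$ is needed only between the barriers, since $P$ may be replaced by
$P/\max\{1,|P|\}$. For small $\ep$ the barriers can be taken within
$O(\ep)$ of $\Gamma$. Indeed, $f^\pm_\ep$ extend continuously by zero
outside $\Omega_\ep$, and Corollary~\ref{cor:local} applies to these two
perturbations of $f$.
\end{remark}

Throughout the proofs we write
\[
\Phi(x)=\frac{x^3}{3}-x,\qquad F=\mu\Phi,\qquad\text{so that}\quad
f=(y,\,-F'(x)y-x).
\]

\subsection{The Explicit Barriers}

A barrier at one level is a barrier at every lower level. By
Theorem~\ref{thm:general}(a), the next two constructions therefore prove
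Theorem~\ref{thm:explicit}.

\subsubsection{The inner barrier}

We use $h(x,y)=x^2+y^2+F(x)y$, a function of the kind employed by Gasull
and Giacomini \cite{GaGi} in Bendixson--Dulac arguments for Li\'enard
systems. The equation $h=1$ is equivalent to
\begin{equation}\label{level}
(2y+F)^2=4(1-x^2)+F^2.
\end{equation}
The right hand side is even, positive on $[0,1]$, strictly decreasing on
$[1,\sqrt3]$, and negative at $\sqrt3$. Hence
$C^-=\{h=1,\ |x|\le\sqrt3\}$ is a Jordan curve, with $h<1$ inside it.
Differentiation gives
\[
f\cdot\nabla h=-F'h+x^2F'-xF=\mu(1-x^2)h+\tfrac23\mu x^4.
\]
On $C^-$ this equals $\mu q$, where $q=1-x^2+\frac23x^4\ge\frac58$. In
particular $C^-$ is smooth and $n=\nabla h/|\nabla h|$.
Lemma~\ref{lem:grad} shows that $|\nabla h|<\frac23(5+\mu^2)q$ on $C^-$.
Therefore
\[
f\cdot n>\frac{3\mu}{10+2\mu^2}\quad\text{on }C^-,
\]
and $C^-$ is an inner barrier at this level.

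\subsubsection{The outer barrier}

Put $a=\sqrt{1+2/\mu}$ and $\delta=2a/(3\mu+9)$, and define
\[
Y(x)=2a-\delta-x+\frac\mu3(2a-x)(x+a)^2.
\]
Then
\[
Y'=1+\mu(1-x^2),\qquad Y(2a)=-\delta,\qquad
Y(x)+Y(-x)=2(2a-\delta)+\tfrac43\mu a^3>0.
\]
Let $C^+$ be the boundary of $\{|x|\le2a,\ -Y(-x)\le y\le Y(x)\}$. This
region is symmetric about the origin and $f$ is odd, so it suffices to
examine the upper and right sides.

On the upper side $|Y'|\le3\mu+7$, since $4\mu a^2=4\mu+8$. Moreover,
\[
f\cdot(-Y',1)=-(Y+x)\le-(2a-\delta)=-(3\mu+8)\delta
<-\delta\sqrt{1+Y'^2}.
\]
Thus $f\cdot n<-\delta$ there. On the right side $f\cdot n=y\le-\delta$,
with equality only at the corner shared with the upper side. Hence
$C^+\subset\Omega_\delta$, and $C^+$ is an outer barrier at level $\delta$.
This completes the proof of Theorem~\ref{thm:explicit}. \qed

\subsection{Perturbations without Periodic Solutions}

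For large $\mu$ a constant perturbation is already asymptotically optimal.
The proof uses Filippov's classical comparison of the two halves of a
closed orbit of a Li\'enard system; see \cite{ZDHD}.

\begin{lemma}\label{lem:constant}
Let $\ep>0$, and suppose that $\dot z=f(z)+(\ep,0)$ has a closed orbit.
Then $\mu\ep<\sqrt3/2$. Moreover, $\mu\ep\le\frac23+O(1/\mu)$ as
$\mu\to\infty$.
\end{lemma}

\begin{proof}
Put $\kappa=\mu\ep$ and $\zeta=y+\ep+F(x)$. The system becomes
\[
\dot x=\zeta-F(x),\qquad\dot\zeta=-U'(x),\qquad
U=\frac{x^2}{2}-\ep F=\frac{x^2}{2}-\kappa\Phi.
\]
Define $b>1$ by $\kappa=b/(b^2-1)$, which is a decreasing function of $b$,
and put $x_0=-1/b$. Then $U'=x-\kappa(x^2-1)$ is positive on $(x_0,b)$ and
negative outside $[x_0,b]$.

At the leftmost and rightmost points of the orbit we have $\dot x=0$ and
$\ddot x=-U'\ne0$. Hence $x_{\min}<x_0<x_{\max}<b$. The line $x=x_0$
consists of an equilibrium and two transversal half-lines, and a closed
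orbit meets each half-line at most once. Away from this line
$\dot\zeta\ne0$ along the orbit. So the orbit consists of two graphs
$x_1(\zeta)\le x_0\le x_2(\zeta)$ over an interval $[\zeta_-,\zeta_+]$,
with equality only at the endpoints. Along these graphs
\begin{equation}\label{filippov}
\frac{d}{d\zeta}U(x_i(\zeta))=F(x_i(\zeta))-\zeta,\qquad i=1,2.
\end{equation}

The function $E=U(x_1)-U(x_2)$ vanishes at $\zeta_\pm$. Its derivative
$E'=F(x_1)-F(x_2)$ is positive at interior points near both endpoints,
because $F'(x_0)<0$. Thus $E$ is positive just above $\zeta_-$ and negative
just below $\zeta_+$. At its first interior zero we have $E'\le0$, and
hence $x_1^2-x_2^2=2\ep E'\le0$. Since $x_1<x_2$, these two inequalities
say that
\[
x_1^2+x_1x_2+x_2^2\ge3,\qquad x_1+x_2\ge0.
\]
As $x_1<0$, we get $x_1(x_1+x_2)\le0$ and then $x_2\ge\sqrt3$. Therefore
$b>x_{\max}\ge\sqrt3$, which means $\kappa<\sqrt3/2$.

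For the second claim we may assume that $\mu\ge50$ and $\kappa\ge2/3$. Then
$\sqrt3<b\le2$, and $|U|\le3$ on $[-1,2]$.

Suppose that $x_{\min}\ge-1$. Then $F(x_1)\ge0$, and
$\zeta_+\ge F(x_{\min})\ge0$. The orbit passes $x=1$ moving to the left, so
$\zeta_-\le F(1)=-2\mu/3$. Integrating \eqref{filippov} with $i=1$ over
$[\zeta_-,0]$ gives $\zeta_-^2/2\le6$, a contradiction. Hence
$x_{\min}<-1$. The orbit then passes $x=-1$ moving to the right, so
$\zeta_+\ge F(-1)=2\mu/3$.

Let $c=\max_{[x_0,b]}F=\mu\max\{\Phi(x_0),\Phi(b)\}$. We have
$\zeta_-\le F(x_{\max})\le c\le2\mu/3\le\zeta_+$. Integrating
\eqref{filippov} with $i=2$ over $[c,\zeta_+]$ gives
$(\zeta_+-c)^2/2\le6$, and so
\[
\max\{\Phi(x_0),\Phi(b)\}\ge\frac23-\frac4\mu.
\]
Since $\Phi(x_0)<|x_0|<1/\sqrt3<\frac23-\frac4{50}$, it follows that
$\Phi(b)\ge\Phi(2)-4/\mu$. As $\Phi'\ge2$ on $[\sqrt3,2]$, we obtain
$b\ge2-2/\mu$, and hence $\kappa\le\frac23+O(1/\mu)$.
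\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Everything before \eqref{twosided} follows from Theorem~\ref{thm:general}.

For the first inequality in \eqref{twosided}, the first term of
\eqref{ep0} is handled by $10+2\mu^2\le12\max\{1,\mu^2\}$. The second term
is at least $2\sqrt3/12>1/4$ for $\mu\le1$. It is at least $1/(4\mu)$ for
$\mu\ge1$, because then $64(\mu^2+2\mu)\ge(3\mu+9)^2$.

Theorem~\ref{thm:explicit} gives $\ep_0\le\ep_\infty$, and
Lemma~\ref{lem:constant} gives $\ep_L\le\sqrt3/(2\mu)$. Finally, let
$\lambda=\min\{L,3/2\}$ and
\[
P(x,y)=\Big(-\lambda\int_0^x\max\{1-s^2,0\}\,ds,\ 0\Big).
\]
Then $\|P\|\le1$ and $\|DP\|\le L$. If $\ep\lambda>\mu$, the divergence of
$f+\ep P$ is negative except on the lines $x=\pm1$. By Bendixson's
criterion there is no closed orbit, so $\ep_L\le\mu/\lambda$.
\end{proof}

\subsection{The Asymptotics of the Threshold}

We now prove Theorem~\ref{thm:asymp}. As $\mu\to\infty$ we have
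$\ep_0(\mu)=\frac{2}{3\mu}+O(\mu^{-2})$, and Lemma~\ref{lem:constant} gives
the matching upper bound.

For $\mu\to0$ we use averaging. Put
\[
v(\rho)=\frac\rho2\Big(1-\frac{\rho^2}{4}\Big),\qquad
w(\rho)=\min\{1,L\rho\},
\]
with $w=1$ if $L=\infty$. On $(0,\infty)$ we have $\sup v=2/(3\sqrt3)$ and
$\sup v(\rho)/\rho=1/2$, so $\kappa_L=\sup v/w$. We take $\ep=\kappa\mu$
with $\kappa$ fixed. All error terms below are uniform in the control, and
in $P$ and $r$.

\subsubsection{The lower bound}

Let $0\le\kappa<\kappa_L$. Choose $0<\rho_1<\rho_2$ with
$v(\rho_1)>\kappa w(\rho_1)$ and $v(\rho_2)<-\kappa$. Identify the $x$-axis
$\Sigma$ with $\R$, and take $K=[\rho_1,\rho_2]$ and $T_1=7$. For $\xi\in
K$, the solution of \eqref{control} satisfies
\[
z(t)=\xi(\cos t,-\sin t)+O(\mu)\quad\text{in }C^1([0,7]).
\]
For small $\mu$ it crosses $\Sigma$ exactly once during $[6,7]$, and does
so transversally at a time $T=2\pi+O(\mu)$. Thus (R) holds,
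$\xi'=\xi+O(\mu)$, and $\|\gamma\|\le\xi+O(\mu)$. Integrating the
derivative of $|z|^2/2$ gives
\begin{equation}\label{energy}
\begin{split}
\frac{\xi'^2-\xi^2}{2}
&=\int_0^T\big(\mu(1-x^2)y^2+z\cdot u\big)\,dt\\
&=2\pi\mu\,\xi\,v(\xi)+\int_0^Tz\cdot u\,dt+O(\mu^2).
\end{split}
\end{equation}

Apply Lemma~\ref{lem:schauder} with $\Psi(\xi,\xi')$ equal to the point of
$K$ nearest to $\xi'$. At the fixed point,
$u(t)=\ep P(\gamma(t-r(\gamma(t))))$. So $|u|\le\ep$, and if $L<\infty$,
also $|u-\ep P(0)|\le\ep L\|\gamma\|$. Since $\int_0^Tz\,dt=O(\mu)$, we
obtain
\[
\Big|\int_0^Tz\cdot u\,dt\Big|\le2\pi\mu\,\xi\,\kappa\,w(\xi)+O(\mu^2).
\]
If $\xi'\ne\xi$, the fixed point equation forces $\xi'<\xi=\rho_1$ or
$\xi'>\xi=\rho_2$. For small $\mu$, \eqref{energy} and the choice of
$\rho_1,\rho_2$ exclude both. Hence $\gamma$ is a periodic solution, and
$\liminf_{\mu\to0}\ep_L/\mu\ge\kappa_L$.

The choice $\kappa=0$, $\rho_1=1$, $\rho_2=3$ shows in passing that
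$\Gamma$ meets the disc $|z|\le3$ for small $\mu$.

\subsubsection{The upper bound}

Since $\ep_\infty\le\ep_2$ and $\kappa_\infty=\kappa_2$, we may assume
$L<\infty$. Let $\kappa>\kappa_L$, and choose $\lambda<1$ with
$\lambda\kappa>\kappa_L$. By rounding the corners of a piecewise linear
function, we find a smooth $\psi\colon[0,\infty)\to[0,1]$ and $R>3$ with
\[
\psi(\rho)=L\rho\ \text{near }0,\quad|\psi'|\le L,\quad
\psi\ge\lambda w\ \text{on }[0,3],\quad\psi=0\ \text{on }[R,\infty).
\]
Take $r=0$ and $P(z)=-\psi(|z|)z/|z|$. This field is smooth and
$\|P\|\le1$. At $|z|=\rho$ its derivative is symmetric, with eigenvalues
$-\psi'$ and $-\psi/\rho$, so $\|DP\|\le L$. Since $v\le\kappa_Lw$, and
$v/\rho\le-5/8$ for $\rho\ge3$, there is $c>0$ such that
$(v-\kappa\psi)/\rho\le-c$ on $(0,R]$.

In polar coordinates on $0<\rho\le R+1$, the perturbed equation reads
\[
\dot\theta=-1+O(\mu),\qquad
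\frac{d}{dt}\log\rho=\mu\Big((1-\rho^2\cos^2\theta)\sin^2\theta
-\kappa\frac{\psi(\rho)}{\rho}\Big).
\]
The function $\psi/\rho$ is smooth up to $\rho=0$. During one full turn
starting at any radius $\rho\in(0,R]$, the change in $\log\rho$ is
therefore
\[
2\pi\mu\,\frac{v(\rho)-\kappa\psi(\rho)}{\rho}+O(\mu^2)\le-\pi c\mu
\]
for small $\mu$, uniformly in the starting point. By iteration, every
solution that meets the disc $|z|\le R$ tends to the origin. A closed orbit
that avoids this disc would be a closed orbit of $f$, hence equal to
$\Gamma$. But $\Gamma$ meets the disc. So there is no periodic solution,
and $\limsup_{\mu\to0}\ep_L/\mu\le\kappa_L$. \qed

\section{Conclusion}\label{sec:concl}

For the van der Pol equation, the existence of periodic solutions under all
continuous perturbations of a given size is governed by two planar ODEs.
Allowing delays, of any size and with any continuous dependence on the
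state, does not lower the threshold. Theorem~\ref{thm:general} gives the
same conclusion for other oscillators. An example is the Rayleigh equation
$G=\mu(y-y^3/3)-x$: there $f$ is a diffeomorphism of the plane that
conjugates the flow to that of \eqref{vdp}, so (H1)--(H3) hold.

Two questions are left open here. The first is the exact value of
$\ep_L(\mu)$ for finite $L$ and fixed $\mu$, which \eqref{twosided}
determines only up to a constant factor. The second is whether delays can
lower the threshold when (H1)--(H3) fail, and in particular in dimension
three or more. Lemma~\ref{lem:schauder} remains valid there, but our
construction of an optimal undelayed perturbation is planar.

\appendix
\section{The Gradient Bound on the Inner Barrier}\label{app:grad}

\begin{lemma}\label{lem:grad}
On $C^-=\{h=1,\ |x|\le\sqrt3\}$ we have $|\nabla h|<\frac23(5+\mu^2)q$.
\end{lemma}

\begin{proof}
Since $\frac{100}{9}q^2\ge\frac{625}{144}>\frac{13}{3}$, it suffices to
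prove that
\begin{equation}\label{goal}
|\nabla h|^2\le\frac{13}{3}+\frac{40}{9}q^2\mu^2+\frac49q^2\mu^4.
\end{equation}
By the symmetry $z\mapsto-z$ we may assume $0\le x\le\sqrt3$, so that
$-\frac23\le\Phi\le0$. Put $s=1-x^2$. Then $y^2+\mu\Phi y=s$ on $C^-$, and
\eqref{level} gives
\[
|\nabla h|^2=(2x-\mu sy)^2+(2y+F)^2
=4+\mu^2\Phi^2-4\mu xsy+\mu^2s^2y^2.
\]

We have $q=s+\frac23x^4=\frac13(2-s+2s^2)$. Hence $q\ge s$, and for $s\le0$
we have $q\ge\frac23$ and $q\ge\frac53|s|$. In all cases
\begin{equation}\label{quartic}
s^2\Phi^2\le\tfrac49q^2.
\end{equation}
Next, $9\Phi^2=4-3s^2-s^3$, and expanding gives
\begin{equation}\label{poly}
\begin{split}
\tfrac{40}{9}q^2&-(\Phi^2+s^3+3s^2)\\
&=\tfrac4{81}\big[(14s^2-40s+31)+s^2(40s^2-58s+22)\big]>0,
\end{split}
\end{equation}
because both quadratics have negative discriminant. We distinguish three
cases.

\emph{Case $s\ge0$, $y\le0$.} Here $\Phi y\ge0$, so $y^2\le s$. Since
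$x^2s\le\frac14$,
\[
-4\mu xsy\le4\mu xs^{3/2}\le\tfrac43x^2s+3\mu^2s^2\le\tfrac13+3\mu^2s^2.
\]
Thus $|\nabla h|^2\le\frac{13}{3}+\mu^2(\Phi^2+s^3+3s^2)$, and \eqref{poly}
gives \eqref{goal}.

\emph{Case $s\ge0$, $y\ge0$.} Here
$y^2=s+\mu|\Phi|y\le s+\frac12(\mu^2\Phi^2+y^2)$, so
$y^2\le2s+\mu^2\Phi^2$. Thus
\[
|\nabla h|^2\le4+\mu^2(\Phi^2+2s^3)+\mu^4s^2\Phi^2.
\]
Since $2s^3\le s^3+3s^2$, the bounds \eqref{quartic} and \eqref{poly} give
\eqref{goal}.

\emph{Case $s\le0$.} Here $y(y+\mu\Phi)\le0$, so $0\le y\le\mu|\Phi|$. Also
$x|\Phi|=x^2(1-x^2/3)\le\frac34$. Thus
\[
|\nabla h|^2\le4+\mu^2\big(\tfrac49+3|s|\big)+\mu^4s^2\Phi^2.
\]
Now $\frac49\le q^2$ and $|s|\le\frac35q\le\frac9{10}q^2$, so
$\frac49+3|s|\le\frac{37}{10}q^2<\frac{40}{9}q^2$. Together with
\eqref{quartic}, this gives \eqref{goal}.
\end{proof}

\end{document}
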